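# Fluxbranes, nullbranes and the Kaluza–Klein reductions of Minkowski space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Kaluza–Klein reductions of Minkowski space with spacelike fibres. The dimensions of spacetime and fibre are arbitrary, and the fibres are not assumed to be orbits of isometries. Every such reduction is the quotient by a solvable group built from translations, rotations and null rotations, for which we give a normal form. In eleven dimensions we determine the possible amounts of supersymmetry for each fibre dimension. The fractions 1/16 and 3/16 occur, and only for non-abelian nullbranes.

## 1. Introduction and conclusions

Fluxbranes arise by reducing flat space along a translation combined with a rotation [2], and suitable rotations preserve supersymmetry [3]. Figueroa-O'Farrill and Simón [1] classified the smooth supersymmetric reductions of eleven-dimensional Minkowski space along one spacelike Killing vector. They found two families: the fluxbranes, and a family involving a null rotation, which contains the nullbrane. Strings on the nullbrane were subsequently studied in [4], among other places.

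That classification assumes that the fibres are one-dimensional and that they are orbits of isometries. Our goal is to remove both assumptions. We consider every way of writing the Minkowski metric in Kaluza–Klein form with spacelike fibres, allowing the internal metric and the gauge fields to depend on the internal coordinates.

We prove that the fibres are always the orbits of a group which acts freely and properly (Theorem 1). In light-cone coordinates its generators are
$$\xi_e=\big(e+uBe+R(e)x\big)\cdot\partial_x-\langle Be,x\rangle\,\partial_v ,$$
where $e$ ranges over a spacelike subspace and the linear maps $B$ and $R$ obey explicit algebraic conditions. In eleven dimensions the supersymmetric groups preserve 2, 4, 6, 8, 12, 16 or 32 supercharges, and we find the fibre dimensions in which each number occurs (Theorem 2). The numbers 2 and 6 require a non-abelian group and a reduction to eight, six or four dimensions.

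The closest earlier result is euclidean. Gromoll and Walschap [5] showed that riemannian submersions of euclidean space are quotients by commuting screw motions. Sperança and Weil [7] filled gaps in their proof, and Florit, Goertsches, Lytchak and Töben [6] reduced foliations to submersions. Theorem 1 contains this result, as the case of a product with a time axis. The euclidean proof starts from the soul theorem, which is not available in lorentzian signature. The answer also changes, since the group can no longer always be chosen abelian.

Two subfamilies of our normal form are known. For $B=0$ one has the flat groups of Milnor [8] and Scherk and Schwarz [9]. For $R=0$ one has the connected counterparts of the unipotent groups studied by Gichev, Morozov and Meshcheryakov [10] in their work on causal flat manifolds.

The proof borrows several ideas. From [5] we take the use of the fibre volume element, which is polynomial along horizontal lines. Algebras of basic polynomials closed under the laplacian come from the work of Lytchak, Mendes and Radeschi [11]. We also use the Kempf–Ness function [12] and an argument on formal functions in the spirit of [13].

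Fibres which degenerate, warped products and discrete quotients lie outside our scope. We do not claim that the normal form is unique.

Section 2 contains the classification. Section 3 counts the supersymmetries and constructs the non-abelian nullbranes.

## 2. Kaluza–Klein reduction without a group

### 2.1 The geometrical setting

Let $\mathbb M$ be Minkowski space of dimension $n+1$, with mostly plus metric. A *reduction* is a smooth $k$-dimensional foliation of all of $\mathbb M$ in whose charts
$$ds^2=g_{\mu\nu}(x)\,dx^\mu dx^\nu+h_{ab}(x,y)\big(dy^a+\mathsf A^a_\mu(x,y)dx^\mu\big)\big(dy^b+\mathsf A^b_\nu(x,y)dx^\nu\big),$$
with $h$ positive-definite. In other words, the leaves are spacelike and are locally the fibres of a semi-riemannian submersion. Nothing is assumed about the space of leaves. The orbits of a connected group of isometries form a reduction if they are spacelike and the stabilisers are discrete.

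Let $\mathcal V$ be the vertical bundle, tangent to the leaves, and let $\mathcal H=\mathcal V^\perp$ be the horizontal bundle. A function or form is *basic* if it is locally pulled back from the base. A vector field is basic if it is horizontal and projectable. A subset is *saturated* if it is a union of leaves.

We use the following standard facts about submersions [14]. Each horizontal vector extends to a basic field along the universal cover of its leaf, and inner products of basic fields are constant along the leaf. A line which is horizontal at one point is horizontal everywhere. For basic $X$, the map $p\mapsto p+X(p)$ is a local diffeomorphism from one leaf to another.

For basic $X$ and vertical $w$, split the derivative into vertical and horizontal parts:
$$M_Xw:=\partial_wX=-S_Xw+A_X^*w .$$
These are tensors. The shape operator $S_X$ is symmetric, with $\langle S_Xw,w'\rangle=\langle \mathrm{II}(w,w'),X\rangle$. The map $A_X:\mathcal H\to\mathcal V$ is given by $A_XY=-\frac12[X,Y]^{\mathcal V}$. The facts above imply
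$$\mathcal V_{p+X}=(1+M_X)\mathcal V_p,\qquad |w+M_Xw|^2>0\quad(w\neq0). \tag{1}$$
Scaling $X$ shows that $|M_Xw|^2\ge0$.

We regard $z=(q,X)\in\mathcal H$ as the line $q+tX$. Differentiating $\langle X,w\rangle=0$ shows that the variations $J_0+tJ_1$ through horizontal lines are exactly those with
$$\langle J_1,w\rangle=\langle J_0,M_Xw\rangle\quad\text{for all }w\in\mathcal V_q. \tag{2}$$

We will show that a reduction is analytic, that it has a polynomial volume element, and that it has a constant causal horizontal vector. The normal form then follows from a calculation along one leaf.

### 2.2 Invariants along a leaf

**Lemma 1.** *The span $K_X$ of the vectors $S_X^jA_XY$, with $j\geq0$ and $Y\in\mathcal H$, has orthogonal complement $\ker M_X$ in $\mathcal V$. If $X$ is basic and $\mathcal H$ is trivialised by basic fields, then the pairs $(S_X,A_X)$ at any two points of a leaf are related by an isometry of the tangent spaces.*

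*Proof.* Write $S=S_X$ and $A=A_X$. The complement of $K_X$ is $S$-invariant and killed by $A^*$. An eigenvector in it with eigenvalue $s\ne0$ would violate (1) for $X/s$. So the complement lies in $\ker M_X$, and the reverse inclusion is clear.

The Gram operator of $1+tM_X$ is $G_t=(1-tS)^2+t^2AA^*$. A vector $Y\in\mathcal H_p$, placed at $p+tX$, has a horizontal part of squared norm $\langle Y,h_tY\rangle$, where
$$h_t=1-t^2A^*G_t^{-1}A,\qquad h_t^{-1}=1+t^2A^*(1-tS)^{-2}A .$$
For basic $Y$ the projection of $p+Y(p)$ to the base is independent of $p$, and hence so is $h_t$. Thus every $A^*S^jA$ is constant along the leaf. These operators give all inner products of the vectors spanning $K_X$, and $S$ vanishes on the complement. ∎

In particular the mean curvature form $\kappa(X)=\operatorname{tr}S_X$, extended by zero on $\mathcal V$, is basic. The positive polynomial $P(X)=\det G_1$ is also constant along each leaf.

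The flow of a basic field $X$ changes the volume of leaves at the rate $-\kappa(X)$. Taking the commutator of two such flows gives, on each leaf,
$$\operatorname{div}(A_XY)=\tfrac12d\kappa(X,Y), \tag{3}$$
and this too is constant along the leaf.

**Lemma 2.** *A reduction is real-analytic.*

*Proof.* Let $\Delta$ be the laplacian of a leaf and $e_i$ an orthonormal tangent frame. For basic $X$ and $Y$, equation (3), the symmetry of $S_X$ and the constancy of $\operatorname{tr}S_X$ give
$$\langle\Delta X,Y\rangle=\tfrac12d\kappa(X,Y)-\sum_i\langle M_Xe_i,M_Ye_i\rangle,$$
$$\langle\Delta X,e_j\rangle=\sum_i\langle M_Xe_j,\mathrm{II}(e_i,e_i)\rangle-2\sum_i\langle M_Xe_i,\mathrm{II}(e_i,e_j)\rangle .$$
Write the leaf locally as a graph, and let $X_a$ be a basic orthonormal frame. The slope of the graph is an analytic function of the $X_a$, so $\mathrm{II}$ and the Christoffel symbols are linear in their first derivatives. The $X_a$ therefore solve an analytic elliptic system $g^{ij}(X)\partial_i\partial_jX_a=Q_a(X,\partial X)$.

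Smooth solutions of such systems are analytic [15]. Hence $(p,c)\mapsto p+c^aX_a(p)$ is an analytic foliation chart. ∎

**Lemma 3.** *If $\ell\in\mathcal H_p$ has $M_\ell=0$ at one point $p$, then the constant field $\ell$ is basic on $\mathbb M$. The same holds if the constant field $\ell$ is horizontal everywhere.*

*Proof.* By Lemma 1 the basic extension of $\ell$ has $M_\ell=0$ along the leaf, so it is constant there. Then $\langle\ell,w+M_Xw\rangle=-\langle A_\ell X,w\rangle=0$. So $\ell$ is horizontal near $p$, and everywhere by analyticity.

If $\ell$ is horizontal everywhere, the same identity gives $A_\ell=0$. Also $S_\ell=0$, because $\ell$ is a constant normal. Thus $M_\ell=0$ everywhere. ∎

### 2.3 Removing the pure translations

**Lemma 4.** *There is a constant vertical subspace $N$ such that the reduction is the product of $N$ with a reduction of $N^\perp$ for which $M_X$ is injective for generic $(q,X)$.*

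*Proof.* The pairs $(q,X)$ at which $M_X$ has maximal rank form a dense open set. Choose one with $X$ timelike and put $N=\ker M_X$. Extend $X$ to a basic field along the leaf $L$ through $q$. By Lemma 1 the rank is maximal all along $L$.

By (2), the differential of the map $(q,X)\mapsto X$ has image $(\ker M_X)^\perp$. The constant rank theorem shows that $\ker M_X$ is locally constant on the fibres of this map. The level set of $X|_L$ through $q$ is therefore locally an open part of $q+N$. By analyticity all of $q+N$ lies in $L$, with $X$ constant along it. The same holds at every point of $L$.

Let $w(p)$ be a local section of $\ker M_X$ on $L$. The map $p\mapsto p+sw(p)$ takes values in $L$ and preserves $X$. Differentiating along a tangent vector $e$ gives
$$M_X(e+s\,\partial_ew)=M_Xe,$$
where the left side is evaluated at $q+sw$. All these vectors lie in the euclidean space $X^\perp$, and the nonzero singular values of $M_X$ are constant by Lemma 1. So $e+s\,\partial_ew$ stays at bounded distance from $N$ for all $s$, and $\partial_ew\in N$. Thus $\ker M_X$ is a constant subspace along $L$. In particular it lies in $N_0=\{w:\mathrm{II}(w,\cdot)=0\}$.

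Conversely, work on the dense open set where $\dim N_0$ is locally constant, and let $Y$ be timelike and horizontal. Write a section of $N_0$ along $q+tY$ as $(1+tM_Y)w(t)$. The vanishing of its second fundamental form in the direction $Y$ reads
$$\langle S_Yw(t),w(t)\rangle-t|M_Yw(t)|^2=0 .$$
Differentiating at $t=0$ gives $M_Yw(0)=0$, since $Y^\perp$ is euclidean.

Hence $N_0=\ker M_X$ for generic timelike $(q,X)$. This space is constant along the leaf. It is also constant along $q+tX$, where the tensor in question is $M_X(1+tM_X)^{-1}$. These directions span $\mathbb M$, so $N_0$ is constant on an open set. By analyticity it is vertical everywhere, and it splits off. ∎

Call a reduction *reduced* if $k\ge1$ and $N=0$.

### 2.4 The polynomial volume element

In this subsection the reduction is reduced. The degree of a rational function means the degree of its numerator minus that of its denominator.

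Fix $z_0=(q_0,X_0)$ with $M_{X_0}$ injective. Let $d_z(t)$ be a polynomial of constant degree, depending smoothly on $z$ near $z_0$, with $d_z(0)\neq0$. Say that a smooth function $\psi$ near $q_0$ has *order $m$* if, for all $z=(q,X)$ near $z_0$, the germ of $\psi(q+tX)$ at $t=0$ is rational of degree at most $m$, with a fixed power of $d_z$ as denominator.

**Lemma 5.** *If $\psi$ has order $m$, then its derivative along any constant vector has order $m-1$.*

*Proof.* Differentiate with respect to $z$. For every variation (2), $d\psi(J_0)+t\,d\psi(J_1)$ is rational of degree at most $m$, with one more power of $d_z$ in the denominator.

Consider the space of vectors $e$ for which $d\psi(e)$ has this form with degree at most $m-1$. It contains $\mathcal H_q$, as one sees from $J_0=0$ and $J_1\in\mathcal H_q$, because $d\psi(J_1)$ is smooth at $t=0$. Taking $(J_0,J_1)=(e,M_X^*e)$ shows likewise that it is invariant under the adjoint $M_X^*$.

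Now $M_X^*$ is $A_X$ on $\mathcal H_q$ and $-S_X$ on $\mathcal V_q$. So the space contains $K_X$, which is all of $\mathcal V_q$ by Lemma 1. ∎

Let $\omega$ be a unit section of $\Lambda^k\mathcal V$, regarded as a function with values in $\Lambda^k\mathbb M$.

**Lemma 6.** *There is a nonzero polynomial section $\Omega=f\omega$ with*
$$\Omega(q+X)=\Lambda^k(1+M_X)\,\Omega(q)\quad\text{for all }X\in\mathcal H_q. \tag{4}$$

*Proof.* Put $p_z(t)=\Lambda^k(1+tM_X)\,\omega(q)$, which has degree $k$ for $z$ near $z_0$. It has no complex zero. Indeed, $(1+tM_X)w=0$ with $w\neq0$ makes $1/t$ an eigenvalue of $S_X$, so $t$ is real, contrary to (1).

Write $p=p_{z_0}$. We can choose linear forms $\lambda,\mu$ such that $\lambda(p)$ and $\mu(p)$ are coprime, of degree $k$, and nonzero at $t=0$. Let $\mathcal R_\lambda$ be the ring of rational functions of degree at most zero with poles only at the zeros of $\lambda(p)$. Define $\mathcal R_\mu$ and $\mathcal R_{\lambda\mu}$ similarly.

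The components of $\theta_\lambda=\omega/\lambda(\omega)$ have order zero, with $d_z=\lambda(p_z)$. Expand $\theta_\lambda(q_0+a+tX_0)$ in a Taylor series in $a$, where $a$ lies in a complement of $X_0$. By Lemma 5, the coefficient of $a^\alpha$ has components in $\mathcal R_\lambda$, of degree at most $-|\alpha|$. The same holds for $\theta_\mu=\omega/\mu(\omega)$.

As formal series in $a$ we have
$$\theta_\lambda=\frac{\mu(p)}{\lambda(p)}\,e^{h}\,\theta_\mu ,$$
where $h\in\mathcal R_{\lambda\mu}[[a]]$ has no constant term. Partial fractions give $h=h_\mu-h_\lambda$, with coefficients in $\mathcal R_\mu$ and $\mathcal R_\lambda$ respectively. Then
$$\lambda(p)e^{h_\lambda}\theta_\lambda=\mu(p)e^{h_\mu}\theta_\mu .$$
The coefficients of this series have no finite poles, so they are polynomials in $t$ of degree at most $k$. Since $\lambda(\theta_\lambda)=1$, the same is true of $W=\lambda(p)e^{h_\lambda}$. Write $W=\sum_{i\le k}W_i(a)t^i$.

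At $t=\infty$ we have $\theta_\lambda=\sum_{j\ge0}\theta_j(a)t^{-j}$, and the degree bounds make each $\theta_j$ a polynomial in $a$. The absence of negative powers in $W\theta_\lambda$ is the linear system
$$\sum_iW_i\theta_{i+j}=0\qquad(j\ge1).$$
It has polynomial coefficients and a nonzero formal solution, so it has a nonzero polynomial solution. With this new $W$, the product $W\theta_\lambda$ is a polynomial, of degree at most $k$ in $t$. By analyticity it is a section of $\Lambda^k\mathcal V$ on all of $\mathbb M$.

Divide by the common factor of its components to obtain $\Omega$, which is unique up to scale. It has degree at most $k$ in the direction $X_0$, for every choice of $z_0$. On the line $z_0$ it is a polynomial multiple of $p$, since $p$ has no zeros, and therefore a constant multiple. This proves (4) generically, and hence always. ∎

By (4), the polynomial $f^2=|\Omega|^2$ satisfies
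$$f^2(p+X)=f^2(p)P(X),\qquad Xf=-\kappa(X)f\qquad(X\in\mathcal H_p). \tag{5}$$
It is not constant, because $P(tX)$ has degree $2k$ for generic timelike $X$.

**Lemma 7.** *The polynomial $f^2$ is basic and positive.*

*Proof.* We first prove that $d\kappa=0$. Commuting derivatives in (5) gives
$$(A_XY)f^2=d\kappa(X,Y)f^2 .$$
If $d\kappa\neq0$, there is a leaf on which $f\not\equiv0$ and $d\kappa(X,Y)$ is a nonzero constant for some basic $X,Y$. Let $L$ be its universal cover, with a basic orthonormal frame.

Completing this frame by a tangent frame at $p\in L$ defines a Poincaré transformation $\gamma$ taking the origin to $p$. By Lemma 1, $S$ and $A$ are bounded in these frames, and so is the derivative of the frame along unit speed curves, with its tangent part parallel transported. This has three consequences:

- $L$ is complete.
- $\gamma^{-1}\gamma'$ is bounded when the base points are at bounded distance in $L$.
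- By the inverse function theorem, the points $\gamma^{-1}(p'+Z)$ cover a ball of radius independent of $\gamma$, as $p'$ ranges over the unit ball of $L$ about $p$ and $Z\in\mathcal H_{p'}$ has components at most one.

Fix a norm on polynomials of degree at most $\deg f^2$. Let $p'$ maximise $f^2$ on the closed unit ball about $p$. By (5), $\|\gamma^*f^2\|$ is comparable to $f^2(p')$, uniformly in $\gamma$. Let $\mathcal C$ be the closure of the set of polynomials $\gamma^*f^2/\|\gamma^*f^2\|$. This compact set has two properties.

(i) Each $g\in\mathcal C$ is positive on some complete timelike line. To see this, fix a unit timelike basic field $T$. The normalised polynomial is at least $\varepsilon P(tT)$ on the line $\gamma^{-1}(p'+tT)$, for a fixed $\varepsilon>0$. These lines form a bounded family, so the inequality passes to limits.

(ii) For each $g\in\mathcal C$ there is a Poincaré transformation $b$ with $\|b^*g\|\ge2$ and $b^*g/\|b^*g\|\in\mathcal C$. To see this, flow from $p'$ along $\pm A_XY$ for a fixed long time. This multiplies $f^2$ by a large constant and changes $\gamma$ by a bounded factor, so we may again pass to limits.

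Let the Poincaré group and the positive rescalings act on polynomials. The orbits are locally closed, and their boundaries consist of orbits of lower dimension. If $O$ has least dimension among the orbits meeting $\mathcal C$, then $O\cap\mathcal C$ is compact. Fix $g\in O\cap\mathcal C$.

Suppose that $b^*g=cg$ with $c>0$ always implied $c=1$. Then $c\,b^*g\mapsto c$ would be a well-defined continuous positive function on $O$. By (ii) its infimum on $O\cap\mathcal C$ would be zero, contradicting compactness. Hence $b^*g=cg$ for some $b$ and some positive $c\ne1$.

The hyperbolic factor in the Jordan decomposition of $b$ satisfies the same equation. This factor is a boost about some point, rescaling two null coordinates inversely. All monomials of $g$ then have the same nonzero boost weight, so one of these coordinates divides $g$. Thus $g$ has a zero on every timelike line, contradicting (i).

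Therefore $\kappa=-d\log f_0$ for a positive basic function $f_0$. By (5), $f/f_0$ is constant on horizontal lines. Lemma 5, with $d_z=1$ and $m=0$, shows that its derivative vanishes on a dense set. So $f$ is a nonzero constant multiple of $f_0$. ∎

### 2.5 A constant causal direction

Let $\mathcal A$ be the algebra of basic polynomials. It is closed under the wave operator $\Box$, because the vertical trace of the hessian of a basic function $\psi$ is $-\kappa(\nabla\psi)$, which is basic. It is then closed under the products $\psi\bullet_j\chi=\langle\nabla^j\psi,\nabla^j\chi\rangle$, since
$$2\,\psi\bullet_{j+1}\chi=\Box(\psi\bullet_j\chi)-\Box\psi\bullet_j\chi-\psi\bullet_j\Box\chi .$$
The parts of top degree of its elements span a graded algebra $\mathcal B$ with the same closure properties.

Call a vector a *symmetry* if the translations along it preserve the foliation. Equivalently, its horizontal part is basic.

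**Lemma 8.** *Suppose a reduced reduction has a causal symmetry $\ell$. Then either $\ell$ is null and horizontal everywhere, or there is a proper saturated lorentzian affine subspace parallel to $\ell$.*

*Proof.* If $\ell$ is null, use coordinates with $ds^2=2\,du\,dv+dx^2$ and $\ell=\partial_v$, and assume that $\ell$ is not horizontal everywhere. Then $u$ is not basic, so the only basic polynomials in $u$ alone are constants. If $\ell$ is timelike, let $x$ be coordinates on $\ell^\perp$ and omit $u$ below.

On $\ell$-invariant polynomials the products $\bullet_j$ involve only $x$-derivatives. The polynomial $\psi=f^2$ is invariant, because $\Omega$ is unique up to scale. Its degree $m$ in $x$ is at least one. Since $\psi\bullet_m\psi$ depends only on $u$, it is constant. So the terms of degree $m$ in $x$ have constant coefficients.

If $m=1$, let $\Sigma$ be the zero set of $\psi$. If $m\ge2$, then
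$$\psi\bullet_{m-1}\psi=\langle x,Cx\rangle+2\langle b(u),x\rangle+c(u)$$
with $C\ne0$ constant and symmetric. Applying $\chi\mapsto\frac14\chi\bullet_1\chi$ twice gives $|C(Cx+b)|^2$, and we let $\Sigma$ be the zero set of this. In both cases $\Sigma$ is saturated and has the form
$$\Sigma=\{x_W=a(u)\},$$
where $x_W$ is the component of $x$ in a nonzero subspace $W$ and $a$ is a polynomial. If $a''=0$ we are done. This includes the timelike case.

Otherwise, consider the normals $\nu(e)=e-\langle e,a'\rangle\ell$ of $\Sigma$, for $e\in W$. As $\Sigma$ is saturated, basic fields which start normal to $\Sigma$ remain so along the leaf. The mean curvature vector of the leaves is basic, and its component normal to $\Sigma$ is $|\ell^{\mathcal V}|^2\nu(a'')$.

The factor $|\ell^{\mathcal V}|^2=-|\ell^{\mathcal H}|^2$ is constant along leaves. It is nonzero, since otherwise $\ell$ would be basic and constant along a leaf, and Lemma 3 would apply. So $\nu(a'')$ is basic along a leaf on which $u$ is not constant. The polynomial $a''$ then has constant norm, and is constant.

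For $X=\nu(a'')$ we obtain $M_Xw=-|a''|^2\langle\ell,w\rangle\ell$. Hence
$$|w+tM_Xw|^2=|w|^2-2t|a''|^2\langle\ell,w\rangle^2,$$
which violates (1) for $w=\ell^{\mathcal V}$ and large $t$. ∎

**Lemma 9.** *If there is no causal symmetry, every homogeneous $\psi\in\mathcal B$ is invariant under some one-parameter group of boosts.*

*Proof.* Let $\mathbb H$ be the hyperbolic space of future unit timelike vectors. Let $T,T'\in\mathbb H$ be two values of a basic field along a leaf. Every element of $\mathcal B$ agrees at $T$ and $T'$, as one sees from the leading coefficient of a basic polynomial along $p+tT$.

Consider the mean of a homogeneous polynomial $\chi$ over the sphere of radius $s$ about $T$ in $\mathbb H$. It is a linear functional invariant under the stabiliser $O(n)$ of $T$. Hence it is a combination of the values $\Box^j\chi(T)$, with coefficients independent of $T$.

It follows that all powers of any $F\in\mathcal B$ have equal means over the spheres of radius $s$ about $T$ and $T'$. So $F$ has the same minimum on these two spheres, for each $s$. We conclude that $T$ and $T'$ are equidistant from every sublevel set of $F$.

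Now let $\psi$ have degree $d$, and let $F(T)$ be the squared norm of the tensor $\nabla^d\psi$ in the euclidean metric $\eta+2T\otimes T$. Expanding gives
$$F=\sum_j\binom dj2^j(j!)^2\,\psi\bullet_{d-j}\psi\in\mathcal B .$$
Along a geodesic of $\mathbb H$ one has $F=\sum_re^{2rs}\|\psi_r\|^2$, where the $\psi_r$ are the weight components for the corresponding boost. So $F$ is convex. If it has two distinct minimum points, then $\psi=\psi_0$ for the boost joining them, as required.

If $F$ has exactly one minimum point $\ell$, then $\langle\ell,T\rangle=\langle\ell,T'\rangle$.

If $F$ has no minimum, choose sublevel sets $C_j$ which leave every compact set. Fix $o\in\mathbb H$, and let $o_j=o\cosh s_j+e_j\sinh s_j$ be the point of $C_j$ nearest to $o$. We may assume $e_j\to e$. By convexity, $C_j$ lies beyond the hyperplane through $o_j$ orthogonal to the segment from $o$. Comparing with the distances to $o_j$ and to this hyperplane gives
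$$2e^{-s_j}\sinh\operatorname{dist}(T,C_j)\longrightarrow-\langle T,o+e\rangle .$$
Thus $\langle\ell,T\rangle=\langle\ell,T'\rangle$ for the null vector $\ell=o+e$.

In the last two cases $\ell$ does not depend on the leaf or the basic field. So $\ell^{\mathcal H}$ is basic and $\ell$ is a causal symmetry, contrary to the hypothesis. ∎

**Lemma 10.** *Every reduction has a constant causal basic vector field.*

*Proof.* Take a counterexample of least dimension. By Lemma 4 it is reduced. It has no proper saturated lorentzian affine subspace: the reduction of such a subspace would supply a causal $\ell$ with $M_\ell=0$, and Lemma 3 would apply. By Lemma 8 it has no causal symmetry, so Lemma 9 applies.

Let $\psi$ be the top part of $f^2$, of degree $d\ge2$. Being boost-invariant, it is even in a suitable time coordinate $t$, and stays real under $t\mapsto it$. This substitution turns $\psi\bullet_{d-1}\psi$ into a nonzero sum of squares. So $\mathcal B$ contains a nonzero boost-invariant quadratic form $\langle x,Cx\rangle$, where $x$ now denotes a point of $\mathbb M$.

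The operator $C$ is scalar on the boost plane, hence diagonalisable with nondegenerate eigenspaces. The product $\bullet_1$ generates the forms $\langle x,C^jx\rangle$ for $j\geq1$. So $\mathcal A$ contains a polynomial $\chi$ with top part $|x_W|^2$, where $W$ is an eigenspace with nonzero eigenvalue. After a shift of origin, $\frac14\chi\bullet_1\chi$ is $|x_W|^2$ plus a constant.

Thus $|x_W|^2$ is basic, and the zero set $W^\perp$ of its gradient is saturated. It cannot be lorentzian, so $W$ is lorentzian.

Pairing with the gradient of $|x_W|^2$ shows that $\mathcal A$ is graded by degree in $x_W$. The part of $\Box$ which preserves this degree is the euclidean laplacian $\Delta_\perp$ of $W^\perp$, so this operator preserves $\mathcal A$.

For $p\in W^\perp$ and $X\in W$ we have $M_Xw\in W$, because $W^\perp$ is saturated. By (5), the part of $f^2(p+X)$ quadratic in $X$ is
$$Q(p,X)=f^2(p)\sum_i|M_Xe_i|^2\ge0 .$$
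It belongs to $\mathcal A$. It is nonzero, since otherwise $M_X=0$ for a timelike $X$ and Lemma 3 would apply.

Let $2j$ be its degree in $p$. Then $\Delta_\perp^jQ$ is a positive multiple of the average of its top part over the unit sphere in $p$. It is therefore a nonzero, nonnegative, basic quadratic form. By Lemma 9 it is boost-invariant, so it vanishes on a boost plane. Its zero set is a proper saturated lorentzian subspace, which is a contradiction. ∎

### 2.6 The normal form

Every riemannian foliation of euclidean space has an affine leaf. This is known [5, 6]. It also follows by induction on the dimension from Lemmas 4 and 8, applied to the product with a time axis.

Let $\ell$ be as in Lemma 10, and suppose first that it is null. Write $ds^2=2\,du\,dv+dx^2$, with $x\in\mathbb R^m$ and $\ell=\partial_v$. The hyperplane $u=0$ is saturated, and its quotient by $\ell$ is $\mathbb R^m$ with a riemannian foliation. Take an affine leaf $E$ of the latter. Above it lies a leaf
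$$L=\{u=0,\ v=h(x),\ x\in E\},$$
which is isometric to $E$. By a Poincaré transformation we may take $E$ linear, with $h(0)=0$ and $\nabla h(0)=0$.

The normal bundle of $L$ is spanned by $\ell$, by the constant vectors $y\in E^\perp\subset\mathbb R^m$, and by
$$\nu=\partial_u-\nabla h-\tfrac12|\nabla h|^2\ell .$$
These fields are parallel for the normal connection, with $S_\nu=\operatorname{Hess}h$ and $S_y=S_\ell=0$. Since $A_\ell=0$, a field $\alpha\nu+c(x)+\beta(x)\ell$ with $c\in E^\perp$ is basic exactly when $\alpha$ is constant and
$$\partial_ec=\rho(e)c+\alpha\tau(e),\qquad\partial_e\beta=-\langle\tau(e),c\rangle\qquad(e\in E). \tag{6}$$
Here $\rho(e)\in\mathfrak{so}(E^\perp)$ and $\tau(e)\in E^\perp$ are the components of the tensor $A$, and depend on $x$.

The projector onto $\mathcal V$ is a polynomial divided by $f^2$. This remains true when the factor $N$ is restored. Now $f^2$ is constant on $L$, and the projector does not depend on $v$. So $\nabla h$, $\rho$ and $\tau$ are polynomials in $x$.

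By Lemma 1, $\operatorname{Hess}h$ and $\rho$ have constant norm. They are therefore constant, and we put $D=-\operatorname{Hess}h$. Since (6) is solvable for all initial data, the $\rho(e)$ commute and
$$(\partial_e-\rho(e))\tau(e')=(\partial_{e'}-\rho(e'))\tau(e).$$

It follows that (6) has a polynomial solution with $\alpha=1$. On the common kernel of the $\rho(e)$, integrate the closed form $\tau$. On its complement, choose $e$ with $\rho(e)$ invertible and take $c=(\partial_e-\rho(e))^{-1}\tau(e)$.

For this solution $\sum_i|\partial_ic|^2=\operatorname{tr}A_X^*A_X$ is constant, so $c$ is affine. A null rotation fixing $L$ makes it linear, say $c=Tx$. With $B=D+T:E\to\mathbb R^m$, the basic fields along $L$ are spanned by $\ell$ and
$$X_0=\partial_u+Bx-\tfrac12|Bx|^2\ell,\qquad X_y=e^{\rho(x)}y-\langle e^{\rho(x)}y,Bx\rangle\ell .$$
The form $\langle e,Be'\rangle$ is symmetric. At the origin $M_{X_0}e=Be$, so (1) gives $e+uBe\neq0$ for all real $u$ and $e\neq0$.

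For $X=X_0+X_y$ we have $S_X=-D$ and
$$A_XX_{y'}=T^te^{\rho(x)}y'+r,\qquad\langle r,e\rangle=\langle\rho(e)y,y'\rangle .$$
Lemma 1 with $y=0$ shows that $\rho(x)$ commutes with every $TD^jT^t$. Hence the rule
$$\sigma(x)D^jT^ty'=D^jT^t\rho(x)y'$$
defines commuting skew maps on the span $K$ of the vectors $D^jT^ty'$. Extend them by zero on the complement of $K$ in $E$, where $B=0$ by Lemma 1. Then $R(x)=\sigma(x)\oplus\rho(x)$ commutes with $B$, and $R(x)=0$ whenever $\rho(x)=0$.

Next take the terms linear in $y$ in the constant $\langle A_XX_{y'},D^jA_XX_{y'}\rangle$, and differentiate at $x=0$. The result is
$$\rho(e)y'=0\qquad\text{for }e=\sigma(x)D^jT^ty' .$$
A generic $y'$ has a nonzero component in each rotation plane of the commuting family $\rho(E)$, so for such $y'$ this forces $\rho(e)=0$. By linearity in $y'$ we obtain $R(R(x)x')=0$ for all $x,x'\in E$.

The leaves near $L$ are obtained by adding $uX_0+X_y+v_0\ell$ to its points. At fixed $(u,y,v_0)$ they are therefore parametrised by $x\in E$, with transverse and $v$ coordinates
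$$(1+uB)x+e^{\rho(x)}y\qquad\text{and}\qquad v_0-\tfrac12\langle x+uBx,Bx\rangle-\langle e^{\rho(x)}y,Bx\rangle .$$
Differentiating in $x$ along $e+\sigma(e)x$ gives the value at that point of the Killing vector
$$\xi_e=\big(e+uBe+R(e)x\big)\cdot\partial_x-\langle Be,x\rangle\,\partial_v , \tag{7}$$
where in (7) $x$ is again the coordinate on $\mathbb R^m$. So the $\xi_e$ are vertical near $L$, and everywhere by analyticity.

If $\ell$ is timelike, take an affine leaf $E$ in $\ell^\perp=\mathbb R^n$. The same calculation without $\nu$ shows that $\rho$ is constant with commuting values. It gives (7) with $B=0$ and $R=\rho$.

### 2.7 Classification

Consider data of two types. In the *euclidean type*, $ds^2=-dt^2+dx^2$, $m=n$ and $B=0$. In the *null type*, $ds^2=2\,du\,dv+dx^2$ and $m=n-1$. The data consist of a $k$-plane $E\subset\mathbb R^m$ and linear maps $B:E\to\mathbb R^m$ and $R:E\to\mathfrak{so}(m)$ such that

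**(a)** $\langle e,Be'\rangle$ is symmetric, and $e+uBe\ne0$ for all $u\in\mathbb R$ and $e\neq0$;

**(b)** the $R(e)$ commute with one another, preserve $E$, commute with $B$, and satisfy $R(R(e)e')=0$.

**Theorem 1.** *Up to a Poincaré transformation, the leaves of any reduction of Minkowski space are the orbits of the Killing vectors (7), for data obeying (a) and (b). Any connected group of isometries with spacelike orbits and discrete stabilisers has a Lie algebra of this form.*

*Conversely, all such data generate a solvable group acting freely and properly with spacelike orbits. The orbit space is diffeomorphic to $\mathbb R^{n+1-k}$.*

*Proof.* We begin with the converse. Conditions (a) and (b) give
$$[\xi_e,\xi_{e'}]=\xi_{R(e')e-R(e)e'} .$$
Write $E=E_0\oplus E_1$, where $E_0$ is the common kernel of the $R(e)$ in $E$ and $E_1=R(E)E$. Then $R$ vanishes on $E_1$. The simply connected group is $G=E_0\ltimes E_1$, and it acts simply transitively on $E$ through the vector fields $e+R(e)x$.

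Project $x$ orthogonally onto $(1+uB)E$ and apply $(1+uB)^{-1}$. This defines a $G$-equivariant map $\mathbb M\to E$. Hence $\mathbb M\cong G\times\mathcal S$, where
$$\mathcal S=\{x\perp(1+uB)E\}\cong\mathbb R^{n+1-k}.$$
The same projection sends the $x$-component of $\xi_e$ to a nonzero vector when $e\neq0$. The squared norm of this component is $|\xi_e|^2$, so the orbits are spacelike.

The first assertion now follows from Section 2.6.

For the second, bring the orbits of the given group to normal form. Its generators are $\xi_e+\sigma'(e)$, where $\sigma'(e)$ is a vertical Killing vector vanishing at the origin. Vertical Killing vectors commute with basic fields, so $\sigma'(e)$ acts trivially on $\mathcal H_0$ and is a rotation of $E$.

This rotation preserves the tensor $M$. Its image is therefore invariant under each $S_X$ and killed by each $A_X^*$. By Lemma 1 the image lies in every $\ker M_X$, so $B$ and $R$ vanish on it. Thus $R'=R+\sigma'$ still commutes with $B$.

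The group acts simply transitively on the flat leaf $L\cong E$. By Milnor's theorem [8, Theorem 1.5], its Lie algebra is the orthogonal sum of an abelian subalgebra $\mathfrak b$ and an abelian ideal $\mathfrak u$, with $\mathfrak b$ acting by skew maps. The linear parts $R'(e)|_E$ are the operators $\nabla_e$ of its flat metric, which are $\operatorname{ad}e$ for $e\in\mathfrak b$ and zero for $e\in\mathfrak u$. So they commute, and $R'(R'(e)e')$ vanishes on $E$. On $E^\perp$ we have $R'=\rho$, which vanishes on the images of both $\sigma$ and $\sigma'$. Hence $R'$ satisfies (b). ∎

Neither geometric hypothesis can be dropped. Locally, the hypersurfaces parallel to any spacelike hypersurface form a reduction, which is generally inhomogeneous.

For lorentzian leaves the theorem fails even globally. The function $x^1-a(u)$ is a semi-riemannian submersion of $\mathbb M$ for every $a$. Its fibres have second fundamental form $\pm a''du^2$, so they are inhomogeneous if $a''$ vanishes somewhere but not everywhere.

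## 3. Supersymmetric fluxbranes and nullbranes

We now set $n=10$. As in [1], the supersymmetry of a reduction by $G$ is the number $\mathcal N$ of parallel spinors annihilated by the linear parts of its generators.

### 3.1 Counting the supersymmetries

For $e\in E_1$ the linear part of $\xi_e$ is a null rotation. For $e\in E_0$ it is the sum of a rotation and a null rotation which commute, since every $R(e')$ kills $Be$. By the Jordan decomposition, a spinor is invariant exactly when all the rotations and all the null rotations kill it separately. Every nonzero null rotation here has the same sixteen-dimensional kernel, $\ker\Gamma(\ell)$.

If $R\ne0$ then $E_0\ne0$, so $R(E)$ rotates at most four planes. Let $\beta_1,\dots,\beta_4$ be the angles, regarded as linear forms on $E$. Let $s$ be the number of the sixteen weights $\frac12(\pm\beta_1\pm\beta_2\pm\beta_3\pm\beta_4)$ which vanish identically. Each weight occurs twice among all spinors and once in $\ker\Gamma(\ell)$. Therefore
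$$\mathcal N=2s\quad(B=0),\qquad\mathcal N=s\quad(B\ne0).$$

Suppose $s\ne0$. If zero, two or three of the $\beta_i$ are nonzero, then $s$ is 16, 8 or 4 respectively, and a single nonzero angle is impossible.

If all four are nonzero, two vanishing weights cannot differ in exactly one or three signs. They therefore belong to the same half-spin representation. Its weights are four independent forms and their negatives, so $s$ is 2, 4 or 6.

If $B\ne0$, then $m=9$. Moreover $k\le8$, because (a) rules out a nonzero symmetric endomorphism of $E$.

Suppose in addition that four planes are rotated. The common kernel of $R(E)$ in $\mathbb R^9$ is then the line $E_0$. The map $B$ preserves this line, so it vanishes there by (a). Hence $E_1\ne0$, the group is non-abelian, and $k=1+\dim E_1$ is 3, 5 or 7.

All the remaining possibilities occur. Let $J_\beta$ rotate the four factors of $\mathbb C^4$, with
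$$\beta=(1,1,3,5),\ (1,1,2,0),\ (1,1,1,1),\ (1,1,0,0),\ (0,0,0,0).$$
These give $s=2,4,6,8,16$ respectively. Put $R(e)=\langle e,e_0\rangle J_\beta$, where $e_0$ is a unit vector orthogonal to $\mathbb C^4$. There are three constructions.

- Take $B=0$ and $\mathbb R^{10}=\mathbb R^2\oplus\mathbb C^4$. Let $E$ be $\mathbb Re_0$ or $\mathbb R^2$, together with any of the complex factors. This gives $1\le k\le10$.
- Take $\mathbb R^9=\mathbb Re_0\oplus\mathbb C^4$ with $\beta_4=0$, and let $e_8,e_9$ be an orthonormal basis of the last factor. Let $E$ be $\mathbb Re_0$ or $\mathbb Re_0\oplus\mathbb Re_8$, together with any of the first three factors. Put $Be=\langle e,e_0\rangle e_9$. This gives $1\le k\le8$.
- In the same $\mathbb R^9$, let $E$ consist of $\mathbb Re_0$, the first factor, and any of the last two. Let $B$ map the first factor identically onto the second and vanish on the rest. This gives $k=3,5,7$ for all five choices of $\beta$.

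We have proved the following.

**Theorem 2.** *Let a connected $k$-dimensional group act on eleven-dimensional Minkowski space with spacelike orbits and discrete stabilisers, preserving $\mathcal N>0$ spinors. The possibilities for $k\geq1$ are exactly those in the table. If $\mathcal N$ is 2 or 6, the group is non-abelian.*

| $\mathcal N$ | fluxbranes ($B=0$) | nullbranes ($B\ne0$) |
|---|---|---|
| 32 | $1\le k\le10$ | none |
| 16 | $1\le k\le10$ | $1\le k\le8$ |
| 12 | $1\le k\le10$ | none |
| 8 | $1\le k\le10$ | $1\le k\le8$ |
| 6 | none | $k=3,5,7$ |
| 4 | $1\le k\le10$ | $1\le k\le8$ |
| 2 | none | $k=3,5,7$ |

For $k=1$ we recover the two families of [1]. The value $\mathcal N=12$ is the enhancement of their fluxstring when the four angles have equal magnitude.

### 3.2 Non-abelian nullbranes

The reduced geometry lives on the global slice $\mathcal S$. For a basis $\xi_a$ of generators, the fields are
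$$h_{ab}=\langle\xi_a,\xi_b\rangle,\qquad\mathsf A^a=h^{ab}\xi_b^\flat,\qquad g=\eta-h_{ab}\mathsf A^a\mathsf A^b ,$$
restricted to $\mathcal S$, where $g$ is taken before any Weyl rescaling.

Consider the third construction with $k=3$ and general angles satisfying $\beta_1=\beta_2\ne0$. Use coordinates $(u,v,z,z_1,\dots,z_4)$, with $z$ real and $z_i$ complex. The generators are
$$\xi_0=\partial_z+J_\beta,\qquad\xi_w=w\cdot\partial_{z_1}+u\,w\cdot\partial_{z_2}-\langle w,z_2\rangle\,\partial_v\qquad(w\in\mathbb C).$$
They span the Lie algebra of motions of the euclidean plane.

Since $B$ and $R$ have no common kernel in $E$, the proof of Theorem 1 shows that these are all the vertical Killing vectors. So no abelian group has the same orbits, in contrast with the euclidean theorem.

The slice is $z=0$, $z_1=-uz_2$. Put $\zeta=\sqrt{1+u^2}\,z_2$ and
$$\Lambda=1+\beta_1^2|\zeta|^2+\beta_3^2|z_3|^2+\beta_4^2|z_4|^2,\qquad\alpha=\operatorname{Im}\big(\beta_1\bar\zeta\,d\zeta+\beta_3\bar z_3\,dz_3+\beta_4\bar z_4\,dz_4\big).$$
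On the slice $h=\operatorname{diag}(\Lambda,1+u^2,1+u^2)$, while $\xi_0^\flat=\alpha$ and $\xi_w^\flat=-2\langle w,z_2\rangle\,du$. The eight-dimensional metric is therefore
$$g=2\,du\,dv-\frac{3|\zeta|^2}{(1+u^2)^2}\,du^2+|d\zeta|^2+|dz_3|^2+|dz_4|^2-\Lambda^{-1}\alpha^2 .$$
This describes a wave travelling along a fluxbrane, and it is smooth everywhere. It preserves 1/16 of the supersymmetry for $\beta\propto(1,1,3,5)$ and 3/16 for $\beta\propto(1,1,1,1)$.
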